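\documentclass[preprint,tightenlines,prd,nofootinbib,eqsecnum]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{The 2D surfaces that exactly generate Newtonian and general relativistic orbits of arbitrary eccentricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An object sliding in a cylindrically symmetric funnel is a familiar model of a planet. It is generally held that the model can be exact only for circular orbits, and the best available surfaces reproduce Newtonian and general relativistic orbits to first order in the eccentricity. We remove the restriction to small eccentricity and the approximation along with it. For every Newtonian ellipse, and for every bound orbit of the Schwarzschild spacetime with eccentricity $0<\varepsilon<1$, we construct a surface on which a sliding object, viewed from above, follows that orbit \textit{exactly} and with the correct timing. The surface can be given any finite number of continuous derivatives. It can be made analytic when $\varepsilon>1/3$ in Newtonian gravitation and when $\varepsilon\geq1/2$ in general relativity. One surface can generate any finite set of orbits whose radial ranges are disjoint, such as those of the eight planets, whereas no surface can generate two different orbits whose radial ranges overlap. Lastly, if the radial scale may be recalibrated, a single analytic surface generates all bound orbits of a given angular momentum, with the exact precession at every eccentricity.
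\end{abstract}
\maketitle

\section{Introduction}

Kepler found that a planet traces an ellipse with the Sun at one focus, and Newton derived this motion from an inverse-square force. In Einstein's general relativity (GR) the ellipse no longer closes. Its apsides advance very slowly for a planet, and by as much as several full turns per orbit for a body near a black hole. In classrooms and museums both kinds of motion are commonly illustrated by an object circling in a funnel. It is natural to ask how faithful this illustration can be made by a careful choice of the funnel's shape.

The accepted answer is largely negative. English and Mareno concluded that no funnel recovers the Kepler orbits,\cite{english} and Middleton and Langston reached the corresponding conclusion for GR.\cite{langston} Attention therefore turned to nearly circular motion. White found a cone on which such orbits are stationary ellipses,\cite{white} and Nauenberg calculated their precession on a general funnel.\cite{nauenberg} In the work closest to ours, Middleton found the surfaces that have a prescribed constant precession to first order in the eccentricity, and so obtained approximate models of both theories.\cite{middleton} He also argued that, for any spherically symmetric potential, circular orbits are the only ones that a surface can reproduce exactly. This null result has been repeated in the later literature.\cite{weller,printed}

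Exact results are known for some related problems. Darboux and his successors classified the surfaces of revolution and potentials for which all bound orbits close,\cite{darboux} and Gibbons described the Schwarzschild orbits of a fixed energy as geodesics of a curved metric.\cite{gibbons} In those settings the potential is either absent or chosen independently of the geometry. A funnel is more restrictive, since its height fixes both.

Here we show that every noncircular bound orbit of either theory is generated exactly by a suitable funnel. We also show what survives of the null result: a surface can generate one such orbit across a given range of radii, but never two. Throughout, the object slides without friction, as in Ref.~\onlinecite{middleton}. The usual scalar approximation for a rolling marble only replaces $g$ by $5g/7$,\cite{weller} so our results hold in that approximation as well. We do not treat the full spin dynamics of a marble.

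We proceed in the following order. In Sec.~\ref{central} we describe a bound orbit in a spherically symmetric potential. In Sec.~\ref{surface} we derive a differential equation for the slope of a surface that generates this orbit, prove that it has a regular solution, and examine the Newtonian case. In Sec.~\ref{GR} we turn to GR and then find analytic surfaces for both theories. In Sec.~\ref{several} we determine which orbits can share a surface and construct the recalibrated surface that serves all eccentricities.

\section{The equations of motion for a bound orbit in a spherically symmetric potential}\label{central}

Consider a body of mass $m$, energy $E$, and angular momentum per unit mass $L>0$ in a potential $U(r)$ that is analytic and attractive, $U'(r)>0$. A prime will always denote the derivative of a function with respect to its own argument. By a \textit{bound orbit} we mean a noncircular orbit whose radius oscillates periodically between a pericenter $r_p>0$ and an apocenter $r_a$. We define its semilatus rectum $r_0$ and eccentricity $0<\varepsilon<1$ through
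\be
r_p=\frac{r_0}{1+\varepsilon},\qquad r_a=\frac{r_0}{1-\varepsilon}.
\ee
The variable $x\equiv r_0/r$ then runs from $x_a=1-\varepsilon$ to $x_p=1+\varepsilon$. The subscripts $a$ and $p$ will indicate evaluation at these two points.

Conservation of energy and angular momentum gives
\be\label{Q}
\left(\frac{dx}{d\phi}\right)^2=Q(x)\equiv\frac{2r_0^2}{mL^2}\left[E-U(r_0/x)\right]-x^2 .
\ee
The function $Q$ has simple zeros at $x_a$ and $x_p$ and is positive between them. The orbital equation of motion is
\be\label{F}
\frac{d^2x}{d\phi^2}+x=F(x),\qquad F(x)\equiv x+\frac12Q'(x)=\frac{r_0^3\,U'(r_0/x)}{mL^2x^2}>0 .
\ee
For Newtonian gravitation about a mass $M$ we have $L^2=GMr_0$ and $x=1+\varepsilon\cos\phi$, so that
\be\label{QN}
Q=Q_N(x)\equiv\varepsilon^2-(x-1)^2,\qquad F=1 .
\ee
From here on we imagine the orbit scaled to the size of a table, which changes neither $Q$ nor $F$.

\section{The equations of motion for an object sliding on a cylindrically symmetric surface}\label{surface}

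An object sliding on the surface $z=z(r)$ in a uniform gravitational field $g$ obeys\cite{english,middleton}
\be\label{eom}
(1+z'^2)\ddot r+z'z''\dot r^2-\frac{\ell^2}{r^3}+gz'=0,\qquad \dot\phi=\frac{\ell}{r^2},
\ee
where $\ell$ is its angular momentum per unit mass. We call a surface $C^N$ if $z(r)$ has $N$ continuous derivatives, and we always require $N\geq2$. The surface \textit{exactly generates} an orbit if, for some $\ell>0$, Eq.~\eqref{eom} has a solution with the same $r(\phi)$ as that orbit.

The timing is then correct automatically. If $\tau$ is the time along the celestial orbit, we have $r^2d\phi=L\,d\tau=\ell\,dt$, so the two clocks differ only by the constant factor $L/\ell$.

Writing $S(x)\equiv z'(r_0/x)$ for the slope and eliminating $t$ in favor of $\phi$, Eq.~\eqref{eom} becomes
\be\label{orbit}
(1+S^2)\frac{d^2x}{d\phi^2}+SS'\left(\frac{dx}{d\phi}\right)^2+x=\frac{S}{kx^2},\qquad k\equiv\frac{\ell^2}{gr_0^3}.
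\ee
Along the orbit of Eqs.~\eqref{Q} and \eqref{F}, the left-hand side equals $F+(QS^2)'/2$. We introduce
\be\label{defs}
S=kx^2y(x),\qquad q(x)\equiv x^4Q(x),\qquad \lambda\equiv k^2/2 .
\ee
The surface then exactly generates the orbit if and only if
\be\label{profile}
y=F+\lambda\,(qy^2)'\qquad\mbox{for } x_a\leq x\leq x_p .
\ee
No expansion in the eccentricity has been made.

We can now see why the two arguments for the null result in Ref.~\onlinecite{middleton} leave room for exact orbits. The first is that no function of $r$ can cancel the $\dot r^2$ term of Eq.~\eqref{eom}. Along one given orbit, however, $\dot r^2$ \textit{is} a function of $r$. The second inserts the Kepler ellipse and requires each power of $\varepsilon$ to vanish separately, which is unnecessary if the surface may depend on $\varepsilon$.

There is nevertheless a real difficulty. Equation~\eqref{profile} can be written as
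\be\label{H}
2\lambda qyy'=H(x,y)\equiv y-F-\lambda q'y^2 ,
\ee
and $q$ vanishes at both apsides, with $q'_a>0>q'_p$. We thus need a solution of a first-order equation that is regular at \textit{two} singular points.

\subsection{The 2D surfaces that exactly generate a given bound orbit}\label{exist}

Let $F_m$ and $K$ be the maxima of $F$ and $q'$ on $[x_a,x_p]$. In this subsection we show that Eq.~\eqref{profile} yields a $C^N$ surface whenever
\be\label{cond}
2k^2KF_m<\frac{2N-1}{N^2}.
\ee

Our method is borrowed from the theory of traveling fronts. With $\Pi=k\sqrt q\,y$ and $d\theta=dx/\sqrt q$, Eq.~\eqref{profile} reads $\Pi\,d\Pi/d\theta=\Pi/k-F\sqrt q$, which is the phase-plane equation of a reaction-diffusion front of speed $1/k$. The trapping and shooting arguments used here and in Sec.~\ref{analytic} are standard in that subject,\cite{fronts} but we give them in full.

The graphs of positive solutions of Eq.~\eqref{H} are trajectories of the planar system
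\be\label{planar}
\frac{dx}{d\sigma}=2\lambda qy,\qquad\frac{dy}{d\sigma}=H(x,y).
\ee
At a fixed point with $q=H=0$ the Jacobian matrix is triangular, with eigenvalues
\be\label{eig}
2\lambda q'y\qquad\mbox{and}\qquad1-2\lambda q'y .
\ee
We use the stable manifold theorem in the following form.\cite{ode} If the eigenvalues at a fixed point of an analytic planar system have opposite signs (a saddle), then two invariant analytic curves cross there transversally. They depend continuously on the parameters of the system, and they contain every trajectory that tends to the point as $\sigma\to\pm\infty$. In our case one of these curves is the vertical line through the saddle, so the other is locally the graph of an analytic function $y(x)$.

\textit{The pericenter.} A continuously differentiable solution of Eq.~\eqref{profile} cannot vanish, since $y=0$ would imply $F=0$. At the apocenter it obeys $y=F_a+\lambda q'_ay^2>0$, so it is positive throughout. At the pericenter it must therefore equal the only positive root $y_p$ of $H(x_p,y)=0$, and this root satisfies $y_p<F_p$. Because $q'_p<0$, Eq.~\eqref{eig} shows that $(x_p,y_p)$ is a saddle. For each $\lambda>0$ there is thus exactly one candidate solution. We call it $y_\lambda(x)$ and follow it from $x_p$ toward smaller $x$.

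\textit{Between the apsides.} Choose $0<\delta<y_p$ so small that $H(x,\delta)<0$ on $[x_a,x_p]$. Then $y'<0$ wherever $y=\delta$, so $y_\lambda$ cannot fall to $\delta$ as $x$ decreases. For $y\geq\delta$, Eq.~\eqref{H} bounds $|y'|$ by a constant times $1+y$ on every closed subinterval of $(x_a,x_p)$, so $y_\lambda$ cannot diverge there. Hence $y_\lambda$ exists, exceeds $\delta$, and is analytic on all of $(x_a,x_p]$.

\textit{The apocenter.} Suppose that $\lambda<\lambda_0\equiv1/(4q'_aF_a)$. The equation $H(x_a,y)=0$ then has the two positive roots
\be\label{roots}
y_\pm=\frac{1\pm\sqrt D}{2\lambda q'_a},\qquad D\equiv1-4\lambda q'_aF_a ,
\ee
and $H(x_a,y)$ is positive only between them. For any other level $\eta>0$, the sign of $H(x,\eta)$ is fixed near $x_a$, so $y_\lambda$ crosses that level at most once near $x_a$. It follows that $y_\lambda$ has a finite or infinite limit as $x\to x_a$. A finite limit other than $y_\pm$ would make $y_\lambda'$ behave as a nonzero multiple of $1/(x-x_a)$, whose integral diverges. We conclude that
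\be\label{three}
\lim_{x\to x_a}y_\lambda(x)\in\{y_-,\;y_+,\;\infty\}.
\ee

Now impose Eq.~\eqref{cond}. It gives $4\lambda KF_m<1$, and in particular $\lambda<\lambda_0$. Since
\be
H(x,2F_m)\geq F_m(1-4\lambda KF_m)>0
\ee
and $y_p<2F_m$, the solution cannot rise to $2F_m$ as $x$ decreases. On the other hand, $y_+>1/(2\lambda K)>2F_m$. The limit in Eq.~\eqref{three} is therefore $y_-$.

\textit{Smoothness at the apocenter.} We need an elementary fact. Suppose that
\be\label{lemma}
s\,w'(s)=a(s)w(s)-b(s)\qquad\mbox{for }0<s\leq s_0,
\ee
where $a$ and $b$ are continuous, with limits $a_0>0$ and $b_0$ as $s\to0$. Then $w\to b_0/a_0$. To see this, let $J(s)=\exp\int_s^{s_0}a(v)\,dv/v$, which diverges as $s\to0$. We have $(Jw)'=-bJ/s$ and $J'=-aJ/s$, and l'H\^opital's rule applied to $Jw/J$ gives the claim.

Differentiating Eq.~\eqref{profile} $n\geq1$ times on the open interval, we find
\be\label{nth}
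2\lambda qy\,y^{(n+1)}=\left[1-2(n+1)\lambda q'y-j_n\lambda qy'\right]y^{(n)}-T_n .
\ee
Here $j_1=2$, $j_n=2(n+1)$ for $n\geq2$, and $T_n$ is a polynomial in $y,\ldots,y^{(n-1)}$ whose coefficients are analytic in $x$. As $x\to x_a$ we have $qy'=H/(2\lambda y)\to0$, so the bracket tends to
\be
1-(n+1)(1-\sqrt D).
\ee
Equation~\eqref{cond} gives $\sqrt D>1-1/N$, so this limit is positive for all $n\leq N-1$.

Multiply Eq.~\eqref{nth} by $s/(2\lambda qy)$, where $s\equiv x-x_a$. This factor has a finite positive limit. If $y,\ldots,y^{(n-1)}$ have finite limits, the resulting equation has the form of Eq.~\eqref{lemma} with $w=y^{(n)}$, and so $y^{(n)}$ has a finite limit too. By induction, $y_\lambda$ has $N-1$ continuous derivatives on $[x_a,x_p]$, and it obeys Eq.~\eqref{profile} at $x_a$ by continuity. We have proved the following.

\medskip\noindent\textbf{Result 1.} \textit{Take any bound orbit of an attractive analytic potential, any integer $N\geq2$, and any $k>0$ obeying Eq.~\eqref{cond}. The surface with slope}
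\be\label{slope}
\frac{dz}{dr}=k\,\frac{r_0^2}{r^2}\;y_\lambda\!\left(\frac{r_0}{r}\right)
\ee
\textit{is $C^N$ on $r_p\leq r\leq r_a$ and exactly generates the orbit, with $\ell^2=kgr_0^3$. On this range of radii it is the only surface that does so with this $\ell$, apart from a vertical shift.}\medskip

Outside this range the surface may be continued in any $C^N$ manner. The orbit is produced by launching the object horizontally along the surface at $r_p$ with speed $\ell/r_p$. The ensuing motion is unique even for $N=2$, because in terms of arc length along the profile the radial equation has a continuously differentiable force.

Some upper bound on $k$ is unavoidable, since Eq.~\eqref{profile} has no real solution at $x_a$ when $D<0$. Notice also that the object never leaves the surface. Its horizontal acceleration is $gkx^2F$, directed inward, so the vertical component of the normal force is $mgkx^2F/S=mgF/y>0$.

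The slope is easily approximated for small $k$. Let $\tilde y=F+\lambda(qF^2)'$, whose residual $\rho\equiv F+\lambda(q\tilde y^2)'-\tilde y$ is of order $\lambda^2$. The difference $w=y_\lambda-\tilde y$ obeys
\be
w=\rho+\lambda\left[q'(y_\lambda+\tilde y)+2q\tilde y'\right]w+2\lambda qy_\lambda w' .
\ee
Where $|w|$ is largest, either $q=0$ or $w'=0$, so the last term drops out. As $0<y_\lambda<2F_m$, it follows that $w=O(\lambda^2)$ uniformly in $x$, and hence
\be\label{series}
\frac{dz}{dr}=kx^2\left[F+\frac{k^2}{2}(x^4QF^2)'+O(k^4)\right].
\ee
This is an expansion in the steepness of the funnel, and it holds at every eccentricity.

\subsection{The 2D surfaces that exactly generate Newtonian orbits}\label{newton}

For the Kepler ellipse of Eq.~\eqref{QN} we have $F_m=1$ and
\be\label{KN}
(x^4Q_N)'=10x^4-6x^5-4(1-\varepsilon^2)x^3\leq10x^4-6x^5\leq\frac{512}{81},
\ee
where the last bound is attained at $x=4/3$. A single value of $k$ therefore satisfies Eq.~\eqref{cond} for all $0<\varepsilon<1$. Integrating Eq.~\eqref{series} gives the shape
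\be\label{zN}
z(r)=-\frac{kr_0^2}{r}\left\{1+\frac{k^2r_0^3}{2r^3}\left[\varepsilon^2-\left(\frac{r_0}{r}-1\right)^2\right]+O(k^4)\right\}.
\ee
The leading term is the familiar $-1/r$ well, on which eccentric orbits precess.\cite{nauenberg} The precession is removed by deepening the well between the two apsides.

The exact surfaces need not be shallow. The maximum of $q'$ occurs at $x=(10+\sqrt{10+90\varepsilon^2})/15$, which for Mercury's eccentricity $\varepsilon=0.2056$ gives $K\simeq0.227$. Equation~\eqref{cond} then holds with $k=1$ and $N=3$. The values of $y_p$ and $y_-$ show that this surface has a slope of about $1.10$ at the pericenter and $0.69$ at the apocenter.

\section{Precessing orbits of general relativity with arbitrary eccentricities}\label{GR}

A body orbiting a non-rotating, spherically symmetric mass $M$ in GR obeys the equations of Sec.~\ref{central} with
\be
\frac{U(r)}{m}=-\frac{GM}{r}-\frac{GML^2}{c^2r^3},
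\ee
where $r$ is the Schwarzschild radial coordinate and $\tau$ is the proper time.\cite{hartle} As in Ref.~\onlinecite{middleton}, we define $\beta\equiv6GM/c^2r_0$. The function $Q$ is now a cubic whose two highest terms are $\beta x^3/3-x^2$. Since it vanishes at $x=1\pm\varepsilon$, it takes Darwin's form\cite{darwin}
\be\label{QGR}
Q=Q_N(x)\,h(x),\qquad h(x)\equiv1-\frac{\beta}{3}(2+x),
\ee
from which
\be\label{FGR}
F=B+\frac{\beta}{2}x^2,\qquad B\equiv\frac{GMr_0}{L^2}=1-\frac{\beta}{6}(3+\varepsilon^2).
\ee
The orbit is bound precisely when $h_p>0$, that is, when
\be\label{bound}
\beta(3+\varepsilon)<3 ,
\ee
and in this range $B>1/2$. Setting $x=1+\varepsilon\cos\chi$, the angle between successive apocenters is
\be\label{dphi}
\Delta\phi=\int_0^{2\pi}\frac{d\chi}{\sqrt{1-\beta-(\beta\varepsilon/3)\cos\chi}} .
\ee
It grows without limit near the edge of Eq.~\eqref{bound}, where the body whirls many times about the center at each close approach. The Newtonian formulas are recovered at $\beta=0$.

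\subsection{The 2D surfaces that exactly generate general relativistic orbits}

The potential above is attractive and analytic, so Result 1 applies. We can also make Eq.~\eqref{cond} independent of the orbit. On $[x_a,x_p]$ we have $0<h\leq1$, $h'\leq0$, and $Q_N\geq0$, so Eq.~\eqref{KN} gives $K\leq512/81$. Equations~\eqref{FGR} and \eqref{bound} give $F_m=1+\beta\varepsilon(3+\varepsilon)/3<2$. For $k^2\leq1/(17N)$ and $N\geq2$ we then find
\be
2k^2KF_m<\frac{2048}{1377N}<\frac{3}{2N}\leq\frac{2N-1}{N^2}.
\ee

\medskip\noindent\textbf{Result 2.} \textit{Let $N\geq2$ and $0<k^2\leq1/(17N)$. Every bound orbit of Newtonian gravitation or of the Schwarzschild spacetime is exactly generated by the $C^N$ surface of Eq.~\eqref{slope}, whatever its eccentricity and precession. In the relativistic case, laboratory time is proportional to the proper time of the orbiting body.}\medskip

As a check, we may differentiate Eq.~\eqref{profile} and formally set $\varepsilon=0$ and $x=1$. Then $q=q'=0$ and $q''=-2(1-\beta)$, which gives $y=1$ and $y'=\beta-k^2(1-\beta)$. In terms of $z$ these relations read
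\be
\ell^2=gr_0^3z',\qquad 3z'+r_0z''=(1-\beta)\,z'(1+z'^2).
\ee
They are the small-eccentricity conditions of Refs.~\onlinecite{nauenberg} and \onlinecite{middleton}, with the relativistic value $1-\beta$ for the square of the precession parameter.

\subsection{The analytic 2D surfaces for large eccentricities}\label{analytic}

The surfaces found so far are analytic except possibly on the circle $r=r_a$. One might wonder whether the null result is restored by insisting on analyticity there as well. We now show that it is not. Consider a bound orbit of either theory for which
\be\label{large}
3\varepsilon>1+2\gamma\varepsilon(1-\varepsilon),\qquad\gamma\equiv\frac{\beta}{3-\beta(3-\varepsilon)} .
\ee
For $\beta=0$ this says that $\varepsilon>1/3$. Equation~\eqref{bound} implies $2\gamma\varepsilon<1$, so Eq.~\eqref{large} also holds for every relativistic bound orbit with $\varepsilon\geq1/2$.

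At the point $(x_a,y_+)$ the eigenvalues of Eq.~\eqref{eig} are $1+\sqrt D$ and $-\sqrt D$. This point is a saddle, so a solution that tends to it is analytic at $x_a$. It is therefore enough to find one $\lambda<\lambda_0$ for which the limit in Eq.~\eqref{three} is $y_+$.

We first find a value of $\lambda$ for which the limit is not $y_-$. By Eq.~\eqref{large}, we can choose $C>2$ with $(C-1)(1+2\gamma\varepsilon x_a)<3\varepsilon$. Define
\be
\lambda_1\equiv\frac{C-1}{C^2q'_aF_a}<\lambda_0,\qquad Y(x)\equiv CF_a\frac{x_a^3}{x^3}.
\ee
At $\lambda=\lambda_1$ the roots in Eq.~\eqref{roots} are $y_-=CF_a/(C-1)$ and $y_+=CF_a=Y(x_a)$. With $s=x-x_a$ we have $Q_N=s(2\varepsilon-s)$, $h=h_a(1-\gamma s)$, and $q'_a=2\varepsilon x_a^4h_a$, so that
\be
\lambda_1qY^2=(C-1)F_a\frac{x_a^2}{2\varepsilon}\,\frac{Q_N}{x^2}\,(1-\gamma s).
\ee
Using $(Q_N/x^2)'=2(\varepsilon x_a-s)/x^3$, we obtain
\be
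\frac{x^3}{F_a}\,\lambda_1(qY^2)'=(C-1)\left(x_a^3-\frac{x_a^2}{\varepsilon}\,sP\right),
\ee
where
\be
P\equiv1+\gamma\left[2\varepsilon x_a-(1-\varepsilon)s-\frac{xs}{2}\right]\leq1+2\gamma\varepsilon x_a .
\ee
Since $F\geq F_a$, our choice of $C$ gives, for $x_a<x\leq x_p$,
\be\label{sub}
\frac{x^3}{F_a}\left[F+\lambda_1(qY^2)'-Y\right]\geq s\left[x^2+xx_a+x_a^2-(C-1)\frac{x_a^2}{\varepsilon}P\right]>0 .
\ee

Equation~\eqref{sub} states that $2\lambda_1qYY'>H(x,Y)$. At the pericenter this gives $H(x_p,Y)<0$, and so $Y(x_p)<y_p$. If the graphs of $Y$ and $y_{\lambda_1}$ met in $(x_a,x_p)$, we would have $y'_{\lambda_1}\geq Y'$ at the meeting point closest to $x_p$. Equations~\eqref{H} and \eqref{sub} give $y'_{\lambda_1}<Y'$ there instead. Hence $y_{\lambda_1}>Y$ on $(x_a,x_p]$, and its limit at $x_a$ is either $y_+$ or $\infty$.

Now suppose that the limit is never $y_+$ for $0<\lambda<\lambda_0$. By Eq.~\eqref{three}, this interval splits into a set on which the limit is $y_-$ and a set on which it is $\infty$. The first set contains all small $\lambda$, and the second contains $\lambda_1$.

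Both sets are open. For $\lambda$ in the first set, take a level $y_-<\eta<y_+$ and a point $x_1>x_a$ so close to $x_a$ that $y_\lambda(x_1)<\eta$ and $H(x,\eta)>0$ on $[x_a,x_1]$. These strict inequalities persist under small changes of $\lambda$, and they hold the solution below $\eta$ for $x<x_1$. For $\lambda$ in the second set, take $\eta>y_+$ and choose $x_1$ so that $y_\lambda(x_1)>\eta$ and $H(x,\eta)<0$ on $[x_a,x_1]$. These inequalities also persist, and they hold the solution above $\eta$. An interval cannot be the union of two disjoint, nonempty open sets, so the limit must be $y_+$ for some $\lambda$.

\medskip\noindent\textbf{Result 3.} \textit{Every bound orbit obeying Eq.~\eqref{large} is exactly generated, for a suitable $k$, by a surface that is analytic on a neighborhood of $r_p\leq r\leq r_a$. This includes all Newtonian ellipses with $\varepsilon>1/3$ and all bound Schwarzschild orbits with $\varepsilon\geq1/2$.}

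\section{The 2D surfaces that generate more than one orbit}\label{several}

\subsection{The orbits that can share a surface}

Suppose that one surface exactly generates two bound orbits, $i=1,2$, whose radial ranges have an open interval in common. Each orbit may be Newtonian or relativistic, and the central masses and the values $\ell_i$ may differ. In terms of $u\equiv1/r$ the orbits obey
\be
\left(\frac{du}{d\phi}\right)^2=W_i(u)\equiv A_i+B_iu-u^2+C_iu^3,\qquad B_i>0,\quad C_i\geq0 .
\ee
By Eqs.~\eqref{QGR} and \eqref{bound}, all roots of $W_i$ are simple and nonzero. We call the orbits \textit{different} if $W_1\neq W_2$, which means that they are not rotated copies of one another.

Conservation of energy on the surface requires
\be\label{energy}
(1+z'^2)\,W_i+u^2=a_i-b_iz,\qquad z'=-u^2\frac{dz}{du},
\ee
where $a_i$ and $b_i=2g/\ell_i^2$ are constants. Eliminating $z$ on the common interval gives
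\be
(1+z'^2)(b_2W_1-b_1W_2)=b_2a_1-b_1a_2+(b_1-b_2)u^2 .
\ee
If $b_2W_1-b_1W_2$ vanished identically, its $u^2$ coefficient would give $b_1=b_2$ and hence $W_1=W_2$. For different orbits, then, $1+z'^2$ is a rational function of $u$ on some interval, and by Eq.~\eqref{energy} so is $z$. Equation~\eqref{energy} with $i=1$ becomes an identity between rational functions, valid for all complex $u$.

We now compare the poles of its two sides. Wherever $z$ has a pole of order $n\geq1$, the right-hand side has a pole of that same order. At a finite $u\neq0$ the left-hand side would have a pole of order at least $2n+1$, and at $u=\infty$ one of order at least $2n+4$. At $u=0$, if $n\geq3$, it would have a pole of order $2n-2>n$. None of these is possible, so
\be
z=z_0+\frac{z_1}{u}+\frac{z_2}{u^2},\qquad z'=z_1+\frac{2z_2}{u},
\ee
with real constants $z_0$, $z_1$, and $z_2$.

The right-hand side of Eq.~\eqref{energy} is therefore bounded as $u\to\infty$. On the left-hand side, the term $C_1(1+z_1^2)u^3$ forces $C_1=0$, and the term $-z_1^2u^2$ then forces $z_1=0$. What remains is $B_1u+O(1)$, which is unbounded. This contradiction shows that the two orbits cannot share a surface.

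By contrast, consider finitely many bound orbits whose closed radial ranges are disjoint. Result 2 provides a positive $C^{N-1}$ slope on each range. We can join these slopes across the gaps into one positive $C^{N-1}$ function and integrate it. Because all sufficiently small values of $k$ are allowed, we can also give $\ell_i/L_i$ the same small value for every orbit, so that all of the motions run on one clock.

\medskip\noindent\textbf{Result 4.} \textit{No $C^2$ surface exactly generates two different Newtonian or Schwarzschild bound orbits whose radial ranges overlap in an interval. For every $N\geq2$, any finite set of such orbits with disjoint closed radial ranges is exactly generated by a single $C^N$ surface, with a common scale of time.}\medskip

The first statement contains the null result of Refs.~\onlinecite{english} and \onlinecite{langston}, understood as the claim that no one surface generates all of the orbits. It shows that the failure already occurs for two orbits. The second statement applies to the eight planets, regarded as coplanar test bodies, since their radial ranges are disjoint. One funnel thus carries all eight Newtonian orbits with Kepler's three laws holding exactly, and another carries all eight relativistic orbits.

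\subsection{A single 2D surface with the exact precession at every eccentricity}

Orbits of the same angular momentum $L$ and different eccentricities overlap, so by Result 4 they cannot all appear undistorted on one surface. They can all appear if we keep the angle $\phi$ and read the radius from a nonuniform scale marked on the surface.

Fix $L$, and let $R\equiv L^2/GM$ and $\xi\equiv R/r$ for the celestial body. All orbits with this angular momentum obey
\be\label{xi}
\frac{d^2\xi}{d\phi^2}+\xi=f(\xi)\equiv1+\alpha\xi^2,
\ee
where $\alpha=3(GM/cL)^2$ in GR and $\alpha=0$ in Newtonian gravitation. Since $\xi=x/B$ with $x<2$ and $B>1/2$, every bound orbit lies within $0<\xi<4$.

For the sliding object we write $X\equiv R/r$, $k\equiv\ell^2/gR^3$, and $z'=\tan\psi$. Equation~\eqref{orbit} holds with $X$ in place of $x$. We relate the two radial variables by $dX/d\xi=\cos\psi$. Multiplying Eq.~\eqref{orbit} by $\cos\psi$ then turns it into
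\be\label{xisurf}
\frac{d^2\xi}{d\phi^2}+X\cos\psi=\frac{\sin\psi}{kX^2}.
\ee
The term containing the squared first derivative has disappeared. Equations~\eqref{xi} and \eqref{xisurf} are the same equation provided that
\be\label{calib}
\sin\psi=kX^2\left[f(\xi)-\xi+X\cos\psi\right],\qquad\frac{dX}{d\xi}=\cos\psi ,
\ee
which we solve with $X(0)=0$.

At $k=0$ the solution is $\psi=0$ and $X=\xi$. For small $k$, the implicit function theorem solves the first relation for an analytic function $\psi(\xi,X,k)=O(kX^2)$ on a neighborhood of the square $0\leq\xi,X\leq4$. The second relation is then a regular differential equation. For sufficiently small $k$ its solution exists, is analytic, and is increasing on $0\leq\xi\leq4$, with
\be\label{distort}
X(\xi)=\xi\left[1+O(k^2\xi^4)\right].
\ee
We may thus regard $\psi$ as a function of $r=R/X$. Integrating $z'=\tan\psi$ defines an analytic surface for all $r>R/X(4)$. The bracket in Eq.~\eqref{calib} equals $f+O(k^2)>0$, so this surface is a funnel.

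\medskip\noindent\textbf{Result 5.} \textit{For a given $L$ in either theory, and for all sufficiently small $k>0$, Eq.~\eqref{calib} defines one analytic surface and one radial scale $X(\xi)$ with the following property. For every bound orbit $\xi(\phi)$ of angular momentum $L$, the curve $r(\phi)=R/X(\xi(\phi))$ is a trajectory on the surface with $\ell^2=kgR^3$. In the Newtonian case these trajectories close after exactly one revolution for every $0<\varepsilon<1$. In GR their apocenters are separated by exactly the angle in Eq.~\eqref{dphi}.}\medskip

Notice that the statements about closure and precession involve only angles, so they can be observed without using the radial scale. By Eq.~\eqref{distort}, the fractional distortion of the radius is of order $k^2$, uniformly in the eccentricity.

\section{Conclusion}

We have shown that a cylindrically symmetric surface in a uniform gravitational field can reproduce a noncircular celestial orbit exactly. The required slope is the regular solution of Eq.~\eqref{profile}, and for small enough $k$ it exists for every bound orbit of Newtonian gravitation, of the Schwarzschild spacetime, and of any attractive analytic central potential. The earlier surfaces serve all radii to first order in the eccentricity. Ours serve a chosen orbit of any eccentricity with no error, and Result 4 shows that, in the two theories of gravitation, no surface can serve a second bound orbit over the same radii. With a recalibrated radial scale, one surface serves all eccentricities at a given angular momentum.

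Two questions remain open. We have not determined whether analytic surfaces exist outside the range of Eq.~\eqref{large}, although $C^N$ surfaces exist there for every finite $N$. We also have not determined whether the construction extends to a marble whose spin is treated in full.

The surfaces lend themselves to a student project. Equation~\eqref{H} can be integrated numerically from the pericenter to the apocenter, and the resulting shape can be printed. For the model of Mercury's ellipse in Sec.~\ref{newton} with $r_0=0.30$~m, a low-friction puck should be launched from the pericenter at about $2.07$~m/s. Its path, filmed from above, could then be compared with the Kepler ellipse and with the precessing path on a $-1/r$ well.

\end{document}
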